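\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\proofstep}[1]{\par\addvspace{5pt}\noindent\textit{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\numberwithin{equation}{section}

\title[Fractional clique decompositions via approximate gadgets]
{A short proof of the threshold for fractional clique decompositions
of random hypergraphs, via approximate gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
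\begin{abstract}
Tran recently proved that if an $n$-vertex $k$-uniform hypergraph has
minimum codegree at least $\varepsilon n$ above the fractional
$K_r^{(k)}$-decomposition threshold, then its random subhypergraph of
density $p\ge C(\log n/n^{r-k})^{1/(\binom rk-1)}$ is fractionally
decomposable, except with polynomially small probability. We give a
short proof of the full theorem. The main new ingredient is a
deterministic consequence of Farkas' lemma: to repair an approximate
decomposition, it suffices to have edge gadgets that are accurate to
within a small constant in the operator norm.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\subsection{Background and main result}
Fix integers $r>k\ge2$. A \emph{clique} of a $k$-uniform hypergraph, or
\emph{$k$-graph}, is a set of $r$ vertices all of whose $k$-subsets are
edges. A \emph{fractional $K_r^{(k)}$-decomposition}, or simply a
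\emph{fractional decomposition}, is a choice of nonnegative clique
weights under which each edge receives total weight one from the
cliques through it.

The question of when $G(n,p)$ has a fractional triangle decomposition
goes back to Yuster~\cite{Yuster}. Each edge must lie in a triangle,
which points to the order $\sqrt{\log n/n}$. Delcourt, Kelly and
Postle~\cite{DKP} showed that $p\ge n^{-1/3+o(1)}$ suffices, and
Mahabaduge and Simkin~\cite{MS} lowered this to $n^{-4/11+o(1)}$.
Joos and Smith~\cite{JS} obtained the correct power of $n$ for all $k$
and $r$ by analyzing an iterative redistribution of weight.
Independently, Tran~\cite{Tran} found the correct order of magnitude,
and did so inside every sufficiently dense host.

Write $\delta_{k-1}(G)$ for the least number of edges of $G$ through a
set of $k-1$ vertices. Let $\delta^*_{k,r}$ be the infimum of those
$d\in[0,1]$ for which, given any $\varepsilon>0$, the condition
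$\delta_{k-1}(G)\ge(d+\varepsilon)n$ forces a fractional decomposition
of an $n$-vertex $k$-graph $G$ once $n$ is large. Let $G_p$ be the
random subhypergraph that keeps the edges of $G$ independently, each
with probability $p$.

\begin{theorem}[Tran~\cite{Tran}]\label{thm:main}
Given $r>k\ge2$ and $\varepsilon,b>0$, there exist $C,n_0>0$ with the
following property. If $G$ is a $k$-graph on $n\ge n_0$ vertices,
\[
 \delta_{k-1}(G)\ge(\delta^*_{k,r}+\varepsilon)n
 \qquad\text{and}\qquad
 C\Bigl(\frac{\log n}{n^{r-k}}\Bigr)^{1/(\binom rk-1)}\le p\le1,
\]
then $G_p$ has a fractional $K_r^{(k)}$-decomposition with probability
at least $1-n^{-b}$.
\end{theorem}

To our knowledge, the only earlier proof is the one in~\cite{Tran}. It
solves a nonlinear scaling problem on $G_p$. This involves tracking the
response of the solution to every edge flip, concentrating the
solution, locating its mean, and a continuity argument in the density.
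We prove Theorem~\ref{thm:main} by a linear argument that needs none of
these steps. The results we quote are Farkas' lemma, the sunflower
lemma, the Chernoff--Hoeffding bounds, and the tail bound for a sum of
matrices with random signs.

\subsection{Approximate gadgets}
We identify a $k$-graph $F$ with its edge set, write $\cK(F)$ for its
set of cliques, and put $E(Q)=\binom Qk$ and $m=\binom rk$. A
\emph{weighting} of $F$ is any function $\psi:\cK(F)\to\R$, and its
\emph{load} at $f\in F$ is
\[
 \partial\psi(f)=\sum_{Q\in\cK(F):\,Q\supset f}\psi(Q).
\]
A \emph{gadget} for an edge $e$ is a weighting with load one at $e$ and
zero elsewhere. Suppose that a nonnegative weighting $w$ has all loads
near one and that each edge has a gadget $\psi_e$. Then
$w+\sum_e(1-\partial w(e))\psi_e$ has all loads equal to one, and it
remains nonnegative provided the gadgets do not use any clique too
heavily. This way of correcting loads was developed for dense
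hypergraphs by Barber, K\"uhn, Lo, Montgomery and Osthus~\cite{BKLMO}.

Near the threshold, exact gadgets are hard to find. We show that
approximate ones are enough, even when their errors are controlled only
in the Euclidean operator norm.

\begin{theorem}[Correction]\label{thm:correction}
Given $r>k\ge2$ and $K\ge1$, there exists $\eta>0$ with the following
property. Let $F$ be a $k$-graph with a nonnegative weighting $w$ and
weightings $(\psi_e)_{e\in F}$ satisfying
\begin{itemize}[leftmargin=2em,itemsep=3pt,topsep=4pt]
\item \textbf{Near balance:} $|\partial w(e)-1|\le\eta$ for all $e\in F$.
\item \textbf{Low congestion:} $\sum_{e\in F}|\psi_e(Q)|\le Kw(Q)$ for
all $Q\in\cK(F)$.
\item \textbf{Spectral accuracy:} the matrix
$A=(\partial\psi_e(f))_{e,f\in F}$ has $\|A-I\|\le\eta$.
\end{itemize}
Then $F$ has a fractional decomposition.
\end{theorem}

It matters that $\eta$ does not depend on the size of $F$. When an edge
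lies in about $C\log n$ cliques, concentration gives errors that are
small constants but do not tend to zero.

\subsection{Inheritance from the host}
Our approximate gadgets are exact gadgets of the host $G$, restricted
to the surviving cliques and rescaled. Let $G$ have $n$ vertices. Call
a family $(\gamma_e)_{e\in G}$ of weightings of $G$ \emph{$R$-local} if
\[
 |\gamma_e(Q)|\le Rn^{-|Q\setminus e|}
 \qquad\text{for all }e\in G\text{ and }Q\in\cK(G).
\]
Here $Q$ need not contain $e$. The \emph{inherited weightings}
$(\psi_e)_{e\in G_p}$ of $G_p$ and their \emph{error matrix}
$\Delta=(\Delta_{ef})_{e,f\in G_p}$ are defined by
\begin{equation}\label{eq:inherited}
 \psi_e(Q)=\frac{\gamma_e(Q)}{p^{|E(Q)\setminus\{e\}|}},
 \qquad
 \Delta_{ef}=
 \begin{cases}
  \partial\psi_e(e)-\partial\gamma_e(e),&f=e,\\
  \partial\psi_e(f)-p^{-1}\partial\gamma_e(f),&f\ne e.
 \end{cases}
\end{equation}
The loads of $\psi_e$ are computed in $G_p$ and those of $\gamma_e$ in
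$G$. We measure the density by
\[
 \mu=\mu(p)=n^{r-k}p^{m-1}.
\]

\begin{theorem}[Inheritance]\label{thm:inheritance}
Given $r>k\ge2$ and $R,\eta,b>0$, there exists $C_0\ge1$ such that the
following holds for all large $n$. Let $(\gamma_e)$ be an $R$-local
family on an $n$-vertex $k$-graph $G$, and let
$C_0\log n\le\mu\le\log^2n$. Then, with probability at least
$1-n^{-b}$,
\[
 \|\Delta\|\le\eta
 \qquad\text{and}\qquad
 \sum_{e\in G_p}|\psi_e(Q)|\le\frac{2^{r+2}R}{\mu}
 \quad\text{for all }Q\in\cK(G_p).
\]
\end{theorem}

The upper bound on $\mu$ costs nothing, because a denser random
hypergraph splits into sparser ones. The last ingredient provides the
gadgets of the host, together with a well-spread fractional
decomposition, which we call the \emph{seed} as in~\cite{Tran}.

\begin{theorem}[Seed and gadgets]\label{thm:host}
Given $r>k\ge2$ and $\varepsilon>0$, there exist $0<\sigma<1<R$ such
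that the following holds for all large $n$. If an $n$-vertex $k$-graph
$G$ has $\delta_{k-1}(G)\ge(\delta^*_{k,r}+\varepsilon)n$, then it has
an $R$-local family $(\gamma_e)$ in which each $\gamma_e$ is a gadget
for $e$, and a fractional decomposition $\phi$ with
$\sigma n^{k-r}\le\phi(Q)\le Rn^{k-r}$ for all $Q\in\cK(G)$.
\end{theorem}

\medskip
\noindent\textbf{Relation to earlier work.}
The new points are Theorem~\ref{thm:correction} and the idea of passing
the host's gadgets to $G_p$. The latter removes the need to establish a
spectral gap or to invert a matrix.

The seed in Theorem~\ref{thm:host} is due to
Tran~\cite[Section~4.1]{Tran}, who adapted a sampling argument of
Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP}. Our proof is a
condensed form of that argument, and the differences that we average
into gadgets are used in~\cite{Tran} to certify a spectral gap. The
proof of Theorem~\ref{thm:inheritance} takes
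from~\cite[Section~6.3]{Tran} the telescoping of a product of
indicators and the use of row and column sums to bound a matrix
variance. We combine these with symmetrization, as in
Rudelson~\cite{Rudelson}, and with decoupling by a random subset, as in
Bourgain and Tzafriri~\cite{BT}. Counting cliques through sunflowers
and maximal disjoint families follows Erd\H{o}s and Tetali~\cite{ET}
and Spencer~\cite{Spencer}. The shifted partition in
Section~\ref{sec:correction} is a standard device in approximation
algorithms; see~\cite{HM}.

Tran's method also shows that the weights can be taken in exponential
form, with an explicit bound on the
potential~\cite[Theorem~1.3]{Tran}. That refinement is not part of
Theorem~\ref{thm:main}, and we do not reprove it.

\medskip
\noindent\textbf{Proof outline and organization.}
We prove Theorem~\ref{thm:correction} in Section~\ref{sec:correction}.
In Section~\ref{sec:deduction} we deduce Theorem~\ref{thm:main} from
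the three results above. Theorems~\ref{thm:host}
and~\ref{thm:inheritance} are then proved in Sections~\ref{sec:host}
and~\ref{sec:random}, respectively.

\subsection*{Notation}
We write $\log$ for the natural logarithm, $x_+=\max\{x,0\}$, and
$\one[\cdot]$ for the indicator of a statement. The symbols
$\|\cdot\|_1$ and $\|\cdot\|_2$ denote the usual vector norms, and
$\|A\|$ is the operator norm induced by $\|\cdot\|_2$. It is at least
the absolute value of any entry of $A$ and, when $A$ is symmetric, at
most the largest absolute row sum.

\section{Correcting loads with approximate gadgets}\label{sec:correction}
For $y\in\R^F$ and $Q\in\cK(F)$, put $y(Q)=\sum_{e\in E(Q)}y_e$. Every
weighting $\psi$ of $F$ satisfies
\begin{equation}\label{eq:adjoint}
 \sum_{e\in F}y_e\,\partial\psi(e)=\sum_{Q\in\cK(F)}\psi(Q)\,y(Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:correction}]
Set $L=\exp(16mK)$, $\eta=1/(2L)$ and $N(y)=\sum_Qw(Q)|y(Q)|$. We first
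show that
\begin{equation}\label{eq:expansion}
 \|y\|_1\le4KN(y)\qquad\text{for all }y\in\R^F.
\end{equation}

\proofstep{Step 1: Treat vectors with a single scale.}
Suppose that $y$ has $s$ nonzero entries, with absolute values in
$[t,Lt]$ for some $t>0$. Let $z\in\{0,\pm1\}^F$ be its sign vector.
Then $z^\T y=\|y\|_1$ and $\|z\|_2\|y\|_2\le Lts\le L\|y\|_1$. Spectral
accuracy, \eqref{eq:adjoint} and low congestion give
\begin{equation}\label{eq:flat}
 \tfrac12\|y\|_1\le z^\T y-\eta\|z\|_2\|y\|_2\le z^\T Ay
 =\sum_Qy(Q)\sum_ez_e\psi_e(Q)\le KN(y).
\end{equation}

\proofstep{Step 2: Cut a general vector into scales at random.}
Let $y$ be arbitrary and choose $u\in[0,1)$ uniformly. Give each edge
$e$ with $y_e\ne0$ the \emph{level} $\lfloor u+\log_L|y_e|\rfloor$. Let
$y^{(i)}$ agree with $y$ on the edges of level $i$ and vanish
elsewhere. Each $y^{(i)}$ satisfies~\eqref{eq:flat}.

Fix a clique $Q$ on whose edges $y$ is not identically zero, and fix
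$f\in E(Q)$ maximizing $|y_f|$. Let $S$ be the set of edges of $Q$ that
have a level other than that of $f$. By the triangle inequality,
\[
 \sum_i|y^{(i)}(Q)|\le|y(Q)|+2\sum_{e\in S}|y_e|.
\]
For $e\in E(Q)$ with $y_e\ne0$ we have
$\PP(e\in S)\le\log_L|y_f/y_e|$. Since $\log x\le x$, this gives
$|y_e|\,\PP(e\in S)\le|y_f|/\log L$. Hence every clique $Q$ satisfies
\[
 \E\sum_i|y^{(i)}(Q)|\le|y(Q)|+\frac{2m}{\log L}\sum_{e\in E(Q)}|y_e|.
\]
Multiply by $w(Q)$ and sum over $Q$. As all loads of $w$ are at most
two, \eqref{eq:flat} yields
\[
 \frac{\|y\|_1}{2K}\le\E\sum_iN(y^{(i)})
 \le N(y)+\frac{4m}{\log L}\|y\|_1=N(y)+\frac{\|y\|_1}{4K}.
\]
This proves~\eqref{eq:expansion}.

\proofstep{Step 3: Apply duality.}
Suppose that $F$ has no fractional decomposition. By Farkas' lemma,
some $y\in\R^F$ has $\sum_ey_e<0$ and $y(Q)\ge0$ for all cliques $Q$.
By \eqref{eq:adjoint} and near balance,
\[
 N(y)=\sum_ey_e\,\partial w(e)\le\sum_ey_e+\eta\|y\|_1<\eta\|y\|_1.
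\]
Since $\eta\le1/(4K)$, this contradicts~\eqref{eq:expansion}.
\end{proof}

\section{From correction to the main theorem}\label{sec:deduction}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sigma$, $R$, $(\gamma_e)$ and $\phi$ from
Theorem~\ref{thm:host}. Take $\eta$ from Theorem~\ref{thm:correction}
with $K=2^{r+2}R/\sigma$, and then $C_0$ from
Theorem~\ref{thm:inheritance} with $b+2$ in place of $b$. Put
$C=C_0^{1/(m-1)}$ and let $n$ be large.

\proofstep{Step 1: The range $C_0\log n\le\mu\le\log^2n$.}
For $Q\in\cK(G_p)$, set $w(Q)=p^{1-m}\phi(Q)$, so that
$w(Q)\ge\sigma/\mu$. We apply Theorem~\ref{thm:inheritance} twice.

For the gadgets $(\gamma_e)$, the error matrix is
$(\partial\psi_e(f))_{e,f}-I$. The two conclusions of
Theorem~\ref{thm:inheritance} therefore give spectral accuracy and low
congestion. The family $\gamma'_e(Q)=\phi(Q)\one[e\subset Q]$ is also
$R$-local. Its error matrix has diagonal entries $\partial w(e)-1$, so
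the norm bound gives near balance. By Theorem~\ref{thm:correction},
$G_p$ has a fractional decomposition with probability at least
$1-2n^{-b-2}$.

\proofstep{Step 2: All larger densities.}
Let $p_0$ be the lower bound on $p$ in the theorem, so that
$\mu(p_0)=C_0\log n$. Given $p\in[p_0,1]$, put
$t=\lfloor p/p_0\rfloor$. Then $t\le n$, because $m-1\ge r-k$. Color
the edges of $G_p$ independently and uniformly with $t$ colors. Each
color class has the law of $G_{p/t}$, and $p_0\le p/t\le2p_0$ gives
\[
 C_0\log n\le\mu(p/t)\le2^mC_0\log n\le\log^2n.
\]
By Step~1 and a union bound, all $t$ classes have fractional
decompositions with probability at least $1-2n^{-b-1}\ge1-n^{-b}$.
Their sum is a fractional decomposition of $G_p$.
\end{proof}

\section{Seeds and gadgets in the host}\label{sec:host}
If a hypergraph is fractionally decomposable both before and after the
deletion of an edge, then the difference of the two decompositions is a
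gadget for that edge. We average such differences over induced
subhypergraphs of bounded order.

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Put $d=\delta^*_{k,r}$. The statement is vacuous unless
$d+\varepsilon\le1$. Fix an integer
$\ell\ge\max\{r,16k/\varepsilon\}$ so large that all $\ell$-vertex
$k$-graphs with minimum codegree at least $(d+\varepsilon/4)\ell$ are
fractionally decomposable, and
\[
 \ell^{k-1}\exp(-\varepsilon^2\ell/8)\le\sigma:=\frac1{3\ell^k}.
\]
We take $R=2^{r+2}\ell^r$ and $n\ge\ell$. Call an $\ell$-set $S$ of
vertices \emph{good} if $\delta_{k-1}(G[S])\ge(d+\varepsilon/2)\ell$.
An edge $e$ lies in $M=\binom{n-k}{\ell-k}$ sets of size $\ell$; let
$M_e$ be the number of these that are good.

\proofstep{Step 1: Show that $M_e\ge(1-\sigma)M$.}
Form a random $\ell$-set $S$ by listing the vertices of $e$ and then
$\ell-k$ further vertices, drawn without replacement. Fix $k-1$
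positions of the list and condition on the vertices in them, which form
a set $Z$. Then $S\setminus(e\cup Z)$ is a uniform sample of at least
$\ell-2k$ vertices from outside $e\cup Z$. The number of these that
extend $Z$ to an edge is hypergeometric, with mean at least
\[
 (\ell-2k)(d+\varepsilon-2k/n)\ge(d+\varepsilon)\ell-4k
 \ge(d+3\varepsilon/4)\ell.
\]
By Hoeffding's inequality~\cite{Hoeffding}, a hypergeometric variable
with at most $\ell$ draws falls $x$ or more below its mean with
probability at most $\exp(-2x^2/\ell)$. Take $x=\varepsilon\ell/4$ and
sum over the at most $\ell^{k-1}$ choices of positions. It follows that
$S$ is good with probability at least $1-\sigma$.

\proofstep{Step 2: Construct the gadgets.}
Deleting an edge reduces each codegree by at most one. So for every
good $S$ we may fix a fractional decomposition $\alpha_S$ of $G[S]$
and, for every $e\in G[S]$, a fractional decomposition $\beta_{S,e}$ of
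$G[S]-e$. Extended by zero, these are weightings of $G$ with values in
$[0,1]$, and $\alpha_S-\beta_{S,e}$ is a gadget for $e$. So is the
average
\[
 \gamma_e=\frac1{M_e}\sum_{\text{good }S\supset e}(\alpha_S-\beta_{S,e}).
\]
At most $(\ell/n)^{|Q\setminus e|}M$ sets of size $\ell$ contain
$e\cup Q$. Thus $|\gamma_e(Q)|\le2\ell^rn^{-|Q\setminus e|}$, and the
family is $R$-local.

\proofstep{Step 3: Construct the seed.}
The weighting $\alpha=\frac1{(1-\sigma)M}\sum_{\text{good }S}\alpha_S$
has loads in $[1,1+2\sigma]$, and the constant weighting
$\sigma n^{k-r}$ has loads in $[0,\sigma]$. Their sum therefore has
load $1+x_e$ at $e$, with $0\le x_e\le3\sigma$. Hence all loads of
\[
 \phi=\sigma n^{k-r}+\alpha-\sum_{e\in G}x_e\gamma_e
\]
equal one. Since $\beta_{S,e}\ge0$ and each $S$ contains at most
$\ell^k$ edges, we have
$\sum_ex_e\gamma_e\le3\sigma\ell^k\alpha=\alpha$ pointwise. Thus
$\phi\ge\sigma n^{k-r}$.

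For the upper bound, the count in Step~2, applied with an edge
$e\subset Q$, gives $\alpha(Q)\le2\ell^rn^{k-r}$. At most $n^{k-j}$
edges meet $Q$ in a given $j$-set, so
$\sum_e|\gamma_e(Q)|\le2^{r+1}\ell^rn^{k-r}$. As $x_e\le1$, we conclude
that $\phi\le Rn^{k-r}$.
\end{proof}

\section{Random clique counts and inheritance}\label{sec:random}
\subsection{Tools}
A \emph{sunflower} of size $t\ge2$ with \emph{kernel} $S$ consists of
$t$ distinct sets, any two of which intersect exactly in $S$. The
sunflower lemma of Erd\H{o}s and Rado~\cite{ER} says that every family
of more than $r!(t-1)^r$ sets of size $r$ contains a sunflower of size
$t$. We also use Chernoff's bound
$\PP(Y\ge2\E Y)\le\exp(-\E Y/3)$ for binomial $Y$, and the following
inequality of Oliveira and Tropp; see~\cite[Theorem~1.5]{Tropp}.

\begin{theorem}[Matrix Rademacher series]\label{thm:signs}
Let $(B_h)$ be finitely many fixed real $d\times d$ matrices such that
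$\|\sum_hB_hB_h^\T\|\le v$ and $\|\sum_hB_h^\T B_h\|\le v$, where
$v>0$. If $(\zeta_h)$ are independent uniform signs, then for all
$x\ge0$,
\[
 \PP\Bigl(\Bigl\|\sum_h\zeta_hB_h\Bigr\|\ge x\Bigr)
 \le2d\exp\Bigl(-\frac{x^2}{2v}\Bigr).
\]
\end{theorem}

\subsection{Clique counts near the threshold}
Put $a=(r-k)/(m-1)$. The differences
$\binom{s+1}k-\binom sk=\binom s{k-1}$ strictly increase for $s\ge k$.
Hence $(\binom sk-1)/(s-k)$ is strictly increasing for $s>k$. It equals
$k$ at $s=k+1$ and $1/a$ at $s=r$, so
\begin{equation}\label{eq:balanced}
 a\le\frac12,
 \qquad
 a\Bigl(\binom sk-1\Bigr)<s-k\quad\text{for }k<s<r.
\end{equation}
From now on $n$ is large and $\log n\le\mu\le\log^2n$. In particular,
$n^{-a}\le p\le1/2$ and $np\ge\sqrt n\ge\mu$.

\begin{lemma}\label{lem:counts}
For every $D>0$ there is $W=W(k,r,D)$ such that the following holds for
all large $n$. If $G$ is an $n$-vertex $k$-graph and $q\le2p$, then
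$H=G_q$ has the following properties with probability at least
$1-n^{-D}$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt,topsep=3pt]
\item Each set of $j<k$ vertices lies in at most $4pn^{k-j}$ edges of $H$.
\item Each set of more than $k$ vertices lies in at most $W$ cliques of $H$.
\item Each edge lies in at most $W\mu$ cliques of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chernoff's bound, the case $j=k-1$ of (i) fails with probability at
most $n^k\exp(-2np/3)\le n^{-D-1}$. This case implies the others.

Let $k\le s<r$. In a sunflower of cliques whose kernel has size $s$,
each clique has $m-\binom sk$ edges that are not contained in the
kernel, and no two cliques share such an edge. So $H$ contains such a
sunflower of size $t$ with probability at most $n^s\lambda_s^t/t!$,
where
\[
 \lambda_s=n^{r-s}(2p)^{m-\binom sk}
 \le2^m\mu\,n^{a(\binom sk-1)-(s-k)}.
\]
By \eqref{eq:balanced}, there is $\nu=\nu(k,r)>0$ with
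$\lambda_s\le n^{-\nu}$ whenever $k<s<r$. For these $s$ the probability
is at most $n^{-D-1}$ when $t$ is a suitable constant
$t_1=t_1(k,r,D)\ge2$. For $s=k$, take
$t=t_2=\lceil(2^{m+4}+D+k+1)\mu\rceil$. The probability is then at most
$n^k(3\lambda_k/t_2)^{t_2}\le n^k\exp(-t_2)\le n^{-D-1}$. Thus, with
probability at least $1-n^{-D}$, (i) holds and none of these sunflowers
occurs.

On this event, the sunflower lemma shows that a set of more than $k$
vertices lies in at most $W_0=r!\,t_1^r$ cliques. Given an edge $e$,
choose a maximal family of cliques through $e$ that are pairwise
disjoint outside $e$. It has fewer than $t_2$ members, so it covers at
most $rt_2$ vertices outside $e$. Every clique through $e$ contains one
of these vertices. There are therefore at most $rt_2W_0$ such cliques,
which proves (ii) and (iii) for a suitable $W$.
\end{proof}

\subsection{Concentration of the error matrix}
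\begin{proof}[Proof of Theorem~\ref{thm:inheritance}]
Let $F=G_p$, let $F'$ be an independent copy of $F$, and let
$\xi_g,\xi'_g$ be the indicators of $g\in F$ and $g\in F'$. Put
$D=b+r+1$. Lemma~\ref{lem:counts} applies to $H=F\cup F'$; call $H$
\emph{typical} if it satisfies (i)--(iii). Implicit constants below
depend only on $k,r,R,b$.

For $e\in G$ and $Q\in\cK(G)$, put
$c(e,Q)=\gamma_e(Q)p^{-|E(Q)\setminus\{e\}|}$. Locality says that
$|c(e,Q)|\le R\rho(e,Q)$, where
\[
 \rho(e,Q)=
 \begin{cases}
  1/\mu,&e\subset Q,\\
  n^{|e\cap Q|-k}/(p\mu),&e\not\subset Q.
 \end{cases}
\]
In the second case, $\rho(e,Q)\le1/(np\mu)\le1/\mu^2$.

\proofstep{Step 1: Sum $\rho$ over edges and over cliques.}
We claim that, for typical $H$,
\begin{equation}\label{eq:rho}
 \sum_{e\in H}\rho(e,Q)\le\frac{2^{r+2}}\mu\quad(Q\in\cK(H)),
 \qquad
 \sum_{Q\in\cK(H)}\rho(e,Q)=O(1)\quad(e\in H).
\end{equation}
In the first sum, each of the at most $2^r$ possible sets $e\cap Q$
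contributes at most $4/\mu$, by (i). Since $F\subseteq H$, this already
gives the second conclusion of the theorem.

In the second sum, the cliques containing $e$ contribute at most $W$,
by (iii). Every other clique $Q$ has an edge $g\ne e$ with
$g\cap e=Q\cap e$. By (iii) and then (i), these cliques contribute at
most
\[
 \sum_{g\in H\setminus\{e\}}W\mu\cdot\frac{n^{|g\cap e|-k}}{p\mu}
 \le2^{k+2}W.
\]

\proofstep{Step 2: Write $\Delta$ as an average of sums with random signs.}
Extend $\Delta$ by zeros to a matrix indexed by $G$, and abbreviate
$U=E(Q)\setminus\{e,f\}$. Then \eqref{eq:inherited} reads
\[
 \Delta_{ef}=\xi_e\xi_f\sum_{Q\in\cK(G):\,Q\supset f}c(e,Q)
   \Bigl(\prod_{g\in U}\xi_g-p^{|U|}\Bigr).
\]
Fix a linear order on the edges of $G$. We have
$p^{|U|}=\E\prod_{g\in U}\xi'_g$ and
\begin{equation}\label{eq:telescope}
 \prod_{g\in U}\xi_g-\prod_{g\in U}\xi'_g
 =\sum_{h\in U}(\xi_h-\xi'_h)\,\pi_h(U),
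 \qquad
 \pi_h(U)=\prod_{g\in U,\,g<h}\xi_g\prod_{g\in U,\,g>h}\xi'_g.
\end{equation}
To separate the differences $\xi_h-\xi'_h$ from their coefficients,
choose a uniformly random subset $J\subseteq G$, independently of $F$
and $F'$. For $h\in E(Q)$, the variable
\[
 \chi_h(e,Q)=2^{|E(Q)\cup\{e\}|}\,
   \one\bigl[J\cap(E(Q)\cup\{e\})=\{h\}\bigr]
\]
has mean one and is at most $2^{m+1}$. For $h\in G$, define a matrix
$B_h$ by $(B_h)_{ef}=0$ if $h\in\{e,f\}$, and otherwise by
\begin{equation}\label{eq:Bh}
 (B_h)_{ef}=\xi_e\xi_f\sum_{Q\in\cK(G):\,Q\supseteq f\cup h}
   c(e,Q)\,\chi_h(e,Q)\,\pi_h(U).
\end{equation}
Put $X=\sum_{h\in G}(\xi_h-\xi'_h)B_h$. Averaging over $J$, applying
\eqref{eq:telescope}, and then averaging over $F'$, we obtain
\begin{equation}\label{eq:average}
 \Delta=\E[X\mid F].
\end{equation}

Now condition on $J$, on $(\xi_g,\xi'_g)$ for all $g\notin J$, and on
$\xi_h+\xi'_h$ for all $h\in J$. This determines $H$. It also
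determines every $B_h$, because a term of \eqref{eq:Bh} with
$\chi_h(e,Q)\ne0$ involves only indicators of edges outside $J$. Since
$B_h=0$ for $h\notin J$,
\[
 X=\sum_{h\in J^*}\zeta_hB_h,
 \qquad J^*=\{h\in J:\xi_h+\xi'_h=1\}\subseteq H,
\]
where the $\zeta_h=\xi_h-\xi'_h$, for $h\in J^*$, are conditionally
independent uniform signs.

\proofstep{Step 3: Bound the conditional variance.}
Keep this conditioning, suppose that $H$ is typical, and let $h$ range
over $J^*$. A nonzero term of \eqref{eq:Bh} has
$e,f\in H\setminus\{h\}$ and $Q\in\cK(H)$, so we consider only such
$e,f,Q$. Write $\deg(S)$ for the number of cliques of $H$ containing
$S$. By \eqref{eq:Bh} and the first bound in \eqref{eq:rho}, the
absolute row and column sums of $B_h$ satisfy
\[
 \row_h(e)=O\Bigl(\sum_{Q\supset h}\rho(e,Q)\Bigr),
 \qquad
 \col_h(f)=O\Bigl(\frac{\deg(f\cup h)}\mu\Bigr).
\]
Both are $O(1/\mu)$. Indeed, (ii) and (iii) give $\deg(f\cup h)\le W$
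and
\[
 \sum_{Q\supset h}\rho(e,Q)
 \le\frac{\deg(e\cup h)}\mu+\frac{\deg(h)}{\mu^2}\le\frac{2W}\mu.
\]
Summing over $h$ counts each clique at most $m$ times. Hence
$\sum_h\row_h(e)=O(1)$ by the second bound in \eqref{eq:rho}, and
$\sum_h\col_h(f)=O(1)$ by (iii). Row $e$ of the symmetric matrix
$\sum_hB_hB_h^\T$ therefore has absolute sum at most
\[
 \sum_h\sum_f|(B_h)_{ef}|\col_h(f)
 \le O(1/\mu)\sum_h\row_h(e)=O(1/\mu).
\]
Thus $\|\sum_hB_hB_h^\T\|=O(1/\mu)$. Exchanging rows and columns gives
$\|\sum_hB_h^\T B_h\|=O(1/\mu)$.

\proofstep{Step 4: Remove the conditioning.}
By Step~3, Theorem~\ref{thm:signs} applies conditionally whenever $H$
is typical, with $v=C_1/\mu$ for some $C_1=C_1(k,r,R,b)$. Therefore
\[
 \PP(\|X\|\ge\eta/2)
 \le n^{-D}+2n^k\exp\Bigl(-\frac{\eta^2\mu}{8C_1}\Bigr)\le3n^{-D},
\]
provided that $C_0\ge8C_1(D+k)/\eta^2$. For every outcome, each entry
of $X$ is a sum of at most $mn^{r-k}$ terms of size $O(1)$, so
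$\|X\|=O(n^r)$. Hence $\E(\|X\|-\eta/2)_+=O(n^{-b-1})$. By
\eqref{eq:average},
\[
 \|\Delta\|-\eta/2\le\E\bigl[(\|X\|-\eta/2)_+\bigm|F\bigr],
\]
and Markov's inequality gives
$\PP(\|\Delta\|>\eta)=O(n^{-b-1}/\eta)$. For large $n$, the probability
that $\|\Delta\|>\eta$ or that $H$ is not typical is thus at most
$n^{-b}$. Together with Step~1, this proves the theorem.
\end{proof}

\end{document}
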